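\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\def\PA{{\widehat A}}
\def\PE{{\widehat E}}
\def\cD{\mathscr{D}}
\def\cE{\mathscr{E}}
\def\cF{\mathscr{F}}
\def\cO{\mathscr{O}}
\def\cP{\mathscr{P}}
\def\cT{\mathscr{T}}
\def\cV{\mathscr{V}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{cor}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{setup}[lemm]{Setting}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of quint-canonical birationality]{A short proof of quint-canonical birationality for irregular threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
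J.-J. Chen, J. A. Chen, M. Chen and Z. Jiang proved that the $m$-canonical map of an irregular threefold of general type is birational for $m\geq 5$. We give a short proof, which rests on a divisor in $\Pic^0$ attached to two points that the map fails to separate.
\end{abstract}
\maketitle

\section{Introduction}
A variety of general type can be recovered birationally from any sufficiently high pluricanonical system. How high one has to go is bounded in terms of the dimension (\cite{HM}, \cite{Ta}, \cite{Ts}), and the best bounds for curves and surfaces are $3$ and $5$. For an irregular variety $X$ of general type one expects the fibers of the Albanese morphism to govern the answer. The following results support this:
\begin{itemize}
\item[1)] $|mK_X|$ is birational for $m\geq 3$ if the general Albanese fiber is finite (\cite{JLT}), and for $m\geq 4$ if it is a curve (\cite{JS});
\item[2)] if $\dim X=3$, then $|mK_X|$ is birational for $m\geq 7$ (\cite{CH2}), for $m=6$ (\cite{CCJ}, \cite{Su}), and for $m=5$ when $\chi(\omega_X)>0$ (\cite{CH2}).
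\end{itemize}
The case of threefolds was completed by J.-J. Chen, J. A. Chen, M. Chen and Z. Jiang. This article gives a simpler proof of their theorem.

\begin{theo}[\cite{CCCJ}]\label{main}
Let $X$ be a smooth complex projective threefold of general type with $q(X)>0$. For every $m\geq 5$ and every $P_0\in\Pic^0(X)$, the map defined by $|mK_X+P_0|$ is birational onto its image.
\end{theo}

\begin{rema}
The statement fails for $m=4$, as one sees on the product of a curve of genus $2$ and a minimal surface with $K^2=1$ and $p_g=2$.
\end{rema}

The difficulty lies in the following situation:
\begin{quote}
$(\dag)$ \emph{$m=5$ and the Albanese morphism is a fibration onto an elliptic curve $E$.}
\end{quote}
In \cite{CCCJ} it is divided into a series of cases according to the invariants of the fiber $F$, and in each case $|5K_X|$ is restricted to a suitable surface. The tools include Langer's Reider-type theorem for $\mathbb Q$-divisors, Kawamata's extension theorem, Severi-type inequalities, Xiao's results on bicanonical maps and genus two pencils, and the birationality of $|5K|$ for Gorenstein minimal threefolds. None of these is used below. Jiang \cite{J} later found a different argument, valid in all dimensions, for fibers with $p_g(F)>0$ and $q(F)=0$.

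Here is the idea of our proof. Suppose that $|5K_X|$ does not separate two general points $x,y$. For a section $s$ of $2K_X+P$, the ratio $s(x)/s(y)$ then depends only on $P\in\Pic^0(X)$. Its zeros and poles form a divisor on $\Pic^0(X)$, and this divisor cannot be zero. Under $(\dag)$ it forces a decomposition $|2K_X+P|=|L|+T_P$, in which the fixed divisor $T_P$ moves with $P$. Now
$$5K_X\sim (K_X+2L)+T_0+T_0.$$
If $P_2(X)\geq 2$, then $|L|$ contains a pencil, and semipositivity over $\mathbb P^1$ shows that all twists of $K_X+2L$ are effective. Having three summands that can be twisted makes our divisor invariant under translations, which is absurd. This argument does not involve the invariants of $F$. If $P_2(X)=1$, a few dimension counts show that $x$ and $y$ lie together on \emph{two} of the surfaces $T_P$. Reider's classical theorem gives incompatible conclusions on these two surfaces.

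Several ingredients are borrowed. The study of fixed divisors that move with $P$ goes back to \cite{BLNP}, and Lemma \ref{fixed} is a version of the decomposition in \cite[Section 4]{CCCJ}. From \cite{CCCJ} we also take the involution in Proposition \ref{nonzero}, the linear algebra in Proposition \ref{pg} and in the first case of Proposition \ref{K1}, and the idea of applying a Reider-type theorem on $T_P$ using $T_P^3\geq 10$. All of this is proved again here. Lemma \ref{RR} sharpens a bound in \cite{CCCJ} that comes from \cite{CC}. Our use of $V^0(K_X)$ is a variant of Tirabassi's trick \cite{Ti}, and applying positivity over $\mathbb P^1$ to a pluricanonical pencil is an idea of Koll\'ar \cite[Section 4]{Ko}.

Section 2 states the results that we quote and proves two lemmas. In Section 3 we construct the divisor on $\Pic^0(X)$ and reduce to $(\dag)$. Section 4 describes the fixed divisors. Sections 5 and 6 treat the cases $P_2(X)\geq 2$ and $P_2(X)=1$.

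\subsection{Notations}
Line bundles are identified with divisor classes and written additively. The symbols $\sim$ and $\equiv$ stand for linear and numerical equivalence. Let $a\colon X\to A$ be the Albanese morphism and $\PA=\Pic^0(X)$. Let $\cP$ be the pull-back of the Poincar\'e bundle to $X\times\PA$, and $\cP_z$ its restriction to $\{z\}\times\PA$. Thus $\cP_z\simeq\cP_{z'}$ if and only if $a(z)=a(z')$.

Put $V^0(M)=\{P\in\PA\mid h^0(M+P)>0\}$. We call $M$ \emph{continuously effective} if $V^0(M)=\PA$. We say that $V^0(M)$ \emph{generates} $\PA$ if the sets of differences $B-B$, for $B$ an irreducible component of $V^0(M)$, generate the group $\PA$.

Let $V$ be a variety defined over a countable algebraically closed field $k\subset\mathbb C$. A point of $V$ is \emph{$k$-generic} if it lies in no proper closed subset defined over $k$. Equivalently, its coordinates generate a field of transcendence degree $\dim V$ over $k$. If $V$ is of general type, so is every subvariety through such a point.

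\section{Preliminary results}
\subsection{Linear systems on surfaces}
For a minimal surface of general type $F_0$ one has $P_j(F_0)=\binom j2K_{F_0}^2+\chi(\cO_{F_0})$ for $j\geq 2$, and $\chi(\cO_{F_0})\geq 1$.

\begin{theo}[{see \cite[Chapter VII]{BHPV}}]\label{surface}
Let $F_0$ be a minimal surface of general type.
\begin{itemize}
\item[1)] For $j\geq 3$, the map defined by $|jK_{F_0}|$ is generically finite of degree at most $2$. It is birational if $j\geq 5$ or $p_g(F_0)=0$.
\item[2)] The system $|2K_{F_0}|$ is free if $p_g(F_0)>0$ or $K_{F_0}^2\geq 5$. The system $|3K_{F_0}|$ is free if $K_{F_0}^2\geq 2$.
\end{itemize}
\end{theo}

\begin{theo}[\cite{Rd}]\label{reider}
Let $N$ be a nef divisor with $N^2\geq 10$ on a smooth projective surface $S$. Suppose that $x\neq y$ and that $H^0(K_S+N)\to\mathbb C_x\oplus\mathbb C_y$ is not surjective. Then there is an effective divisor $G$ which either contains one of the points and has $N\cdot G\leq 1$, or contains both and has $N\cdot G\leq 2$.
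\end{theo}

We need to know what happens on the curve that this theorem produces.

\begin{lemm}\label{curve}
In Theorem \ref{reider}, assume that $S$ and $N$ are defined over $k$, that $x$ and $y$ are $k$-generic, and that $N\cdot C\geq 2$ for every irreducible curve $C$ through $x$ or $y$. Then there is an irreducible curve $C$ through $x$ and $y$ with $N\cdot C=2$. Every such curve is smooth and satisfies $N|_C\sim x+y$.
\end{lemm}
\begin{proof}
The existence of $C$ is immediate from Theorem \ref{reider}. Since $C$ contains $x$, it is the generic member of a covering family defined over $k$, so $C^2\geq 0$. The Hodge index theorem gives $10\,C^2\leq 4$. Hence $C^2=0$, and $C$ is a general fiber of a fibration of $S$. In particular $C$ is smooth and $K_S|_C=K_C$.

The class $N-2C$ is big, because its square and its intersection with $N$ are positive. Write $N-2C\equiv N'+2\Delta$, where $N'$ is an ample $\mathbb Q$-divisor and $\Delta$ is an effective $\mathbb Q$-divisor defined over $k$. Then $C$ is not a component of $\Delta$ and $\Delta\cdot C<1$, so $\lfloor\Delta\rfloor$ is disjoint from $C$. As $N-C-\Delta\equiv\frac12(N+N')$ is ample, the Kawamata--Viehweg theorem gives
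$$H^1(S,K_S+N-\lfloor\Delta\rfloor-C)=0.$$
(On a surface no normal crossing hypothesis is needed \cite{Sa}.) So all sections of $K_C+N|_C$ extend to sections of $K_S+N$, and they cannot separate $x$ and $y$. By duality $h^0(C,x+y-N|_C)>0$, and this class has degree $0$.
\end{proof}

\subsection{Direct images and plurigenera}
A coherent sheaf $\cF$ on $A$ is IT$^0$ if $H^i(\cF\otimes P)=0$ for all $i>0$ and $P\in\PA$. A non-zero IT$^0$ sheaf has $h^0(\cF\otimes P)=\chi(\cF)>0$ for all $P$ (\cite{Mu}). Moreover $\bigoplus_{P\in\Omega}H^0(\cF\otimes P)\otimes P^{-1}\to\cF$ is surjective for every dense open set $\Omega\subset\PA$ (\cite[Proposition 2.13]{PP}).

\begin{theo}\label{images}
Let $X$ be a smooth projective variety.
\begin{itemize}
\item[1)] If $g\colon X\to B$ is a surjective morphism to a smooth curve, then $g_*\omega_{X/B}^j$ is nef for $j\geq 1$ \textup{(\cite[Theorem III]{Vi})}.
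\item[2)] If $X$ is of general type, then $a_*\omega_X^j$ is IT$^0$ for $j\geq 2$ \textup{(\cite[Theorem D]{LPS})}.
\item[3)] If $X$ is of general type and $\dim a(X)\geq\dim X-1$, then $V^0(K_X)$ generates $\PA$ \textup{(\cite[Theorem 1]{CH1}, \cite[Theorem 1.1]{JS})}.
\end{itemize}
\end{theo}

If $X$ is an irregular threefold of general type, a general fiber $F$ of $X\to a(X)$ has dimension at most $2$, so $H^0(F,jK_F)\neq 0$ for $j\geq 2$. Part 2) therefore gives the following.

\begin{cor}\label{span}
Let $X$ be an irregular threefold of general type and $j\geq 2$. Then $h^0(jK_X+P)=P_j(X)>0$ for all $P\in\PA$. As $P$ runs through any dense open subset of $\PA$, the restrictions of the sections of $jK_X+P$ span $H^0(F,jK_F)$.
\end{cor}

\begin{lemm}\label{RR}
Let $X$ be a smooth projective threefold of general type with $\chi(\cO_X)=0$ and $P_2(X)=1$. Then $1+2\vol(X)\leq P_3(X)\leq 4$. If $P_3(X)=4$, then $P_5(X)\geq 17$.
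\end{lemm}
\begin{proof}
Let $Y$ be a minimal model, $v=K_Y^3=\vol(X)$, and let $\{(e_i,n_i)\}$ be the basket of $Y$, with $0<e_i\leq n_i/2$. Reid's formula \cite[Section 10]{Re} reads
$$P_j=\frac{j(j-1)(2j-1)}{12}\,v+l_j,\qquad l_j=\sum_i\sum_{t=1}^{j-1}\frac{\overline{te_i}\,(n_i-\overline{te_i})}{2n_i}$$
for $j\geq 2$, where the bar denotes the residue modulo $n_i$. It gives
$$P_3-P_2\geq 2v\qquad\text{and}\qquad 5P_2-P_3=5l_2-l_3=\sum e_i.$$
The basket is not empty. Otherwise $K_Y\cdot c_2(Y)=-24\chi(\cO_Y)=0$ by \cite[Section 10]{Re}, contrary to Miyaoka's inequality $3K_Y\cdot c_2(Y)\geq K_Y^3$ (\cite{Mi}). Hence $P_3\leq 4$.

If $P_3=4$, the basket is a single pair $(1,n)$. Then $l_2<\frac12$, so $v>1$, and $P_5\geq 15v+l_3=4+\frac{25}{2}v>16$.
\end{proof}

\section{Twisted systems at a pair of points}

\begin{setup}\label{setting}
For the rest of the article we assume that Theorem \ref{main} fails for $X$ and $H=mK_X+P_0$, and we look for a contradiction.

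Choose a countable algebraically closed field $k\subset\mathbb C$ over which $X$, $a$ and $P_0$ are defined. Every component of $\Pic(X)$ is then defined over $k$. The ratios of sections of $H$ generate a proper subfield of $k(X)$, so there are two distinct $k$-embeddings $k(X)\to\mathbb C$ that agree on this subfield. In other words, there are $k$-generic points $x\neq y$ and a constant $c\neq 0$ with
\begin{equation}\label{pair}
s(x)=c\,s(y)\quad\text{for all }s\in H^0(H).
\end{equation}
Here and below, the choice of bases in the fibers of a line bundle at $x$ and $y$ affects only non-zero constants. A non-zero section defined over $k$ vanishes at neither point. Let $F$ be the fiber of $a$ through $x$.
\end{setup}

\begin{defn}
A class $M$ defined over $k$ is \emph{admissible} if $M$ and $H-M$ are both continuously effective.
\end{defn}

By Corollary \ref{span}, $jK_X+Q$ is admissible for $2\leq j\leq m-2$ and $Q\in\PA(k)$.

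Let $M$ be admissible and put $\cE_M=p_{2*}(p_1^*M\otimes\cP)$, where $p_1,p_2$ are the projections of $X\times\PA$. Consider the open set of $P\in\PA$ for which $|M+P|$ and $|H-M-P|$ have minimal dimension and have no base point at $x$ or $y$. It is not empty, since the second condition holds for all $P\in\PA(k)$. For $P$ in this set, choose $s'\in H^0(H-M-P)$ vanishing at neither point. Applying \eqref{pair} to $ss'$, we find
$$s(x)=f_M(P)\,s(y)\quad\text{for all }s\in H^0(M+P),$$
where $f_M(P)=c\,s'(y)/s'(x)$. So the evaluation maps $\cE_M\to\cP_x$ and $\cE_M\to\cP_y$ are proportional, and their ratio $f_M$ is a non-zero rational section of $\cP_x\otimes\cP_y^{-1}$. We set
$$Z_M=\operatorname{div}(f_M),$$
a divisor on $\PA$. Write $t_Q$ for the translation by $Q$.

\begin{lemm}\label{Z}
Let $M$ and $M'$ be admissible.
\begin{itemize}
\item[1)] $Z_{H-M}=-(-1)^*Z_M$.
\item[2)] If $Q\in\PA(k)$ and $M-M'+Q$ is effective, then $Z_{M'}=t_Q^*Z_M$.
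\item[3)] If $V^0(M-M')$ generates $\PA$, then $Z_M=Z_{M'}=0$.
\item[4)] If $M$ is a sum of two continuously effective classes, then $Z_M=0$.
\end{itemize}
\end{lemm}
\begin{proof}
By construction $f_M(P)f_{H-M}(-P)=c$, which is 1). Multiplying by a non-zero section of $M-M'+Q$ defined over $k$, we see that $f_M(P+Q)$ is a constant multiple of $f_{M'}(P)$. This is 2).

Let $B$ be a component of $V^0(M-M')$. By 2), $t_Q^*Z_M$ is the same for all $Q$ in the dense subset $B(k)$, so $Z_M$ is invariant under $B-B$. A divisor invariant under all translations is zero, and 3) follows.

In 4), we may twist the two summands so that they are defined over $k$. They are then admissible, and 3) applies.
\end{proof}

\begin{prop}\label{nonzero}
The divisors $Z_{2K_X}$ and $Z_{(m-2)K_X}$ are non-zero.
\end{prop}
\begin{proof}
Put $j=m-2\geq 3$. By parts 1) and 2) of Lemma \ref{Z}, it is enough to treat $Z_{jK_X}$. Suppose that it is zero. Then $f_{jK_X}$ trivializes $\cP_x\otimes\cP_y^{-1}$, so $y\in F$ and $f_{jK_X}$ is a constant. By Corollary \ref{span}, $|jK_F|$ does not separate $x$ and $y$.

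If $\dim F\leq 1$, then $jK_F$ is very ample. So $F$ is a surface, and it is connected because $a(X)$ is a curve. The relative $j$-canonical map of $X$ over $a(X)$ identifies $x$ and $y$, hence has degree $2$ by Theorem \ref{surface}. Its birational involution $\tau$ is defined over $k$ and satisfies $a\circ\tau=a$ and $\tau(x)=y$.

Since $|mK_F|$ is birational, both eigensheaves of $\tau$ in $a_*\omega_X^m$ are non-zero. They are IT$^0$, being direct summands of an IT$^0$ sheaf. So $H$ has a non-zero invariant section and a non-zero anti-invariant section, both defined over $k$. Their ratio takes opposite non-zero values at $x$ and $y$, which contradicts \eqref{pair}.
\end{proof}

\begin{cor}\label{elliptic}
Condition $(\dag)$ holds.
\end{cor}
\begin{proof}
If $m\geq 6$, then $(m-2)K_X=2K_X+(m-4)K_X$ is a sum of two continuously effective classes, contrary to Lemma \ref{Z}.4). So $m=5$. If $\dim a(X)\geq 2$, then $V^0(3K_X-2K_X)$ generates $\PA$ by Theorem \ref{images}, contrary to Lemma \ref{Z}.3).

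Thus $a$ is a fibration onto a smooth curve $B$ of genus $q(X)$. If $q(X)\geq 2$, then $\omega_B$ and $a_*\omega_{X/B}^2\otimes\omega_B$ have positive Euler characteristic, by Theorem \ref{images}.1). Hence $2K_X=a^*K_B+(2K_X-a^*K_B)$ is a sum of two continuously effective classes, again a contradiction.
\end{proof}

From now on $A=E$ is an elliptic curve and $F$ is a surface of general type. Let $\sigma\colon F\to F_0$ be the morphism to its minimal model. Note that the class of a fiber of $a$ is continuously effective.

\section{Fixed divisors that move with the twist}

For a divisor $\cD\subset X\times\PE$, we write $D_P\subset X$ for its fiber over $P\in\PE$, and $\cD_z\subset\PE$ for its fiber over $z\in X$.

\begin{lemm}\label{fixed}
Let $M$ be admissible with $Z_M\neq 0$, and let $h$ be the value of $h^0(M+P)$ for general $P$. There are a prime divisor $\cD=\cD(M)$ in $X\times\PE$, of some degree $b>0$ over $X$, and a class $L$ on $X$, both defined over $k$, with the following properties.
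\begin{itemize}
\item[1)] $Z_M=\cD_x-\cD_y$, and $\cD_x$, $\cD_y$ are reduced of degree $b$.
\item[2)] $D_P\sim M-L+P$ for all $P$, and $D_P$ is prime if $P$ is $k$-generic. Moreover $h^0(L)=h$, and $L$ is not continuously effective.
\item[3)] $hb\leq h^0(F,M|_F)$.
\item[4)] Suppose that $M=jK_X+Q$ with $j\in\{2,3\}$ and $Q\in\PE(k)$. Then $b=P_j(F)/P_j(X)$. The restrictions to $F$ of the equations of the $D_P$ span a space $W$ of dimension $b$, and the multiplication map $H^0(X,L)\otimes W\to H^0(F,jK_F)$ is bijective.
\end{itemize}
\end{lemm}
\begin{proof}
Since $\PE$ is a curve, $\cE_M$ is a vector bundle of rank $h$, and its fiber at every $P$ is a subspace of $H^0(M+P)$. Take the divisorial part of the base scheme of $p_2^*\cE_M\to p_1^*M\otimes\cP$ and discard the components that do not dominate $X$. Call the result $\cD$. The rest of the base scheme does not dominate $X$, so $\cD_x$ and $\cD_y$ are the zero divisors of $\cE_M\to\cP_x$ and $\cE_M\to\cP_y$. Hence $Z_M=\cD_x-\cD_y$, and $\cD\neq 0$.

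The components of $\Pic(X)$ are curves, and effectivity is a closed condition defined over $k$. Therefore \emph{an effective class that is not defined over $k$ is continuously effective}.

Let $P$ be $k$-generic and let $G$ be a component of $D_P$. The divisor $G$ is not defined over $k$, for otherwise $G\times\PE$ would be a component of $\cD$. It is fixed in $|M+P|$, so $h^0(G)=1$ and its class is not defined over $k$ either. Thus $G$ is continuously effective. By Lemma \ref{Z}.4), $M-G$ is not. As this applies to each component, we get $D_P=G$, and the effective class $L=M+P-D_P$ is defined over $k$. So the morphism $R\mapsto M+R-D_R$ from $\PE$ to $\Pic(X)$ is constant. Also $\cD$ is prime, hence generically \'etale over $X$. This proves 1) and 2).

By the seesaw principle, $\cO(\cD)\simeq p_1^*(M-L)\otimes\cP\otimes p_2^*\lambda$ for a line bundle $\lambda$ of degree $b$. Multiplication by the equation of $\cD$ defines a map
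$$H^0(L)\otimes\lambda^{-1}\longrightarrow\cE_M$$
between bundles of rank $h$. It is injective on every fiber, so it is an isomorphism and $\deg\cE_M=-hb$. On the other hand, let $\cV$ be the sum of the indecomposable summands of positive degree in $a_*\cO_X(M)$. Then $\cV$ is IT$^0$, while a general twist of the other summands has no sections (\cite{At}). So $\cE_M$ is the Fourier--Mukai transform of $\cV$, and $\deg\cE_M=-\rank\cV$ (\cite{Mu}). Thus $hb=\rank\cV$, which gives 3).

In 4) we have $\cV=a_*\cO_X(M)$, so $hb=P_j(F)$. The equation of $\cD$ restricts on $F\times\PE$ to an element of $H^0(F,(M-L)|_F)\otimes H^0(\lambda\otimes\cP_x)$. The second factor has dimension $b$, so $\dim W\leq b$. The multiplication map is surjective by 2) and Corollary \ref{span}, and we conclude by comparing dimensions.
\end{proof}

\begin{cor}\label{same}
Let $M$ and $M'$ be admissible, with $Z_{M'}\neq 0$ and $M-M'$ effective. Then $Z_M\neq 0$ and $\cD(M)=\cD(M')$.
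\end{cor}
\begin{proof}
We have $Z_M=Z_{M'}$ by Lemma \ref{Z}.2). If $P$ has positive coefficient in this divisor, then $(x,P)$ lies on both $\cD(M)$ and $\cD(M')$. So the intersection of these prime divisors dominates $X$, and they are equal.
\end{proof}

\begin{lemm}\label{volume}
Let $M=jK_X$ with $j\in\{2,3\}$, and suppose that $|jK_{F_0}|$ is free. After a blow-up of $X$ defined over $k$, the projection $\cD\to X$ is finite, $D_0$ is nef, and the mobile part $L^\circ$ of $|L|$ satisfies
$$(L^\circ+D_0)|_F\sim j\sigma^*K_{F_0},\qquad j^3\vol(X)\geq(L^\circ+D_0)^3\geq\frac{3j^2}{b}K_{F_0}^2.$$
\end{lemm}
\begin{proof}
Blowing up does not affect Setting \ref{setting}, the rational map given by $|L|$, or the rational map $X\dashrightarrow\Sym^b\PE$, $z\mapsto\cD_z$. So we may assume that both maps are morphisms and that $|L^\circ|$ is free. Then $\cD$ is the pull-back of the universal divisor, and is finite over $X$.

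The divisor $D_0$ is the pull-back of $\Theta=0+\Sym^{b-1}\PE$. Since $\cO(\cD_z)\simeq\lambda\otimes\cP_z$, the divisor $F$ is the pull-back of a fiber $\Phi$ of the sum map. On $\PE^b$, the class $b\Theta-\Phi$ corresponds to a positive multiple of the Hermitian form $b\sum|z_i|^2-|\sum z_i|^2$, which is semipositive. Hence $D_0-\frac1bF$ is nef, and so are $D_0$ and $N=L^\circ+D_0-\frac1bF$.

By Lemma \ref{fixed}.4), every section of $jK_F$ vanishes on the restriction of the fixed part of $|L|$. So $N|_F-j\sigma^*K_{F_0}$ is the class of an effective $\sigma$-exceptional divisor, which is zero because $N$ is nef. Finally,
$$\vol(jK_X)\geq\Big(N+\frac1bF\Big)^3\geq\frac3b\,N^2\cdot F=\frac{3j^2}{b}K_{F_0}^2.$$
\end{proof}

We apply Lemma \ref{fixed} to $2K_X$, and from now on write
$$\cT=\cD(2K_X),\qquad 2K_X+P\sim L+T_P,\qquad h^0(L)=P_2(X).$$

\section{Irregular threefolds with $P_2(X)\geq 2$}

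\begin{prop}\label{pencil}
In Setting \ref{setting}, the case $P_2(X)\geq 2$ does not occur.
\end{prop}
\begin{proof}
Resolve a pencil in $|L|$. We get a birational morphism $\mu\colon X'\to X$ from a smooth threefold and a surjective morphism $g\colon X'\to\mathbb P^1$, with $\mu^*L-g^*\cO(1)$ effective. Let $S$ be a component of a general fiber of $g$. It is a smooth surface of general type. It dominates $E$, for otherwise $\mu(S)$ would be a fiber of $a$ and $L$ would be continuously effective. So for all but finitely many $P\in\PE$ the bundle $P|_S$ is non-trivial. Then $h^2(K_S+P|_S)=0$ and
$$h^0(K_S+P|_S)\geq\chi(\cO_S)\geq 1.$$

Let $P$ be such a point, and assume that it is torsion. The bundle $g_*(\omega_{X'/\mathbb P^1}\otimes P)$ is non-zero. It is nef, by Theorem \ref{images}.1) applied to the \'etale cover defined by $P$. As the base is $\mathbb P^1$, it has a non-zero section. Thus $K_{X'}+g^*\cO(2)+P$ is effective, and so is $K_X+2L+P$. These points $P$ are dense in $\PE$, so $K_X+2L$ is continuously effective.

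The class $T_0$ is continuously effective too, and
$$H-T_0\sim T_0+(K_X+2L+P_0).$$
So $T_0$ is admissible, and $Z_{T_0}=0$ by parts 4) and 1) of Lemma \ref{Z}. Since $2K_X-T_0\sim L$ is effective, part 2) gives $Z_{2K_X}=0$. This contradicts Proposition \ref{nonzero}.
\end{proof}

\section{Irregular threefolds with $P_2(X)=1$}

We keep Setting \ref{setting}, now with $P_2(X)=1$.

\subsection{Fibers with $p_g(F)>0$}

\begin{prop}\label{pg}
The case $p_g(F)>0$ does not occur.
\end{prop}
\begin{proof}
The bundle $a_*\omega_X$ is non-zero and nef, so $K_X+Q$ is effective for some $Q\in\PE(k)$. By Corollary \ref{same}, $\cD(3K_X+Q)=\cT$. Let $z$ span $H^0(L)$. Lemma \ref{fixed}.4) gives, with the same space $W$ in both formulas,
$$H^0(2K_F)=zW,\qquad H^0(3K_F)\simeq H^0(X,L+K_X+Q)\otimes W.$$
Divide the sections of $L+K_X+Q$ by $z$ and restrict them to $F$. We obtain a space $U$ of rational $2$-forms on $F_0$ for which multiplication
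$$U\otimes H^0(2K_{F_0})\longrightarrow H^0(3K_{F_0})$$
is bijective. These forms are regular, because $|2K_{F_0}|$ is free. Since $P_3(F)>P_2(F)$, there are independent $u,v\in U$. But then $u\otimes uv-v\otimes u^2$ is a non-zero element of the kernel.
\end{proof}

\subsection{Fibers with $p_g(F)=0$}
Here $q(F)=0$, since $\chi(\cO_F)\geq 1$. Holomorphic $2$-forms and $3$-forms on $X$ therefore vanish along a general fiber, so $\chi(\cO_X)=1-q(X)=0$. Put $w=P_3(X)$, and let $r$ and $s$ be the degrees over $X$ of $\cT$ and of $\cD=\cD(3K_X)$. Lemmas \ref{fixed} and \ref{RR} give
\begin{equation}\label{numbers}
r=K_{F_0}^2+1,\qquad ws=3K_{F_0}^2+1,\qquad 1+2\vol(X)\leq w\leq 4.
\end{equation}
In particular $w=2$ or $w=4$.

\begin{prop}\label{K1}
The case $K_{F_0}^2=1$ does not occur.
\end{prop}
\begin{proof}
If $w=2$, then $s=2$, and by Lemma \ref{fixed}.4) the tricanonical map of $F$ factors through $\mathbb P^1\times\mathbb P^1$. This is impossible, as that map is birational.

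If $w=4$, then $s=1$. For general $z$, the point $\cD_z$ is the unique member of $|\lambda\otimes\cP_z|$, so a general $D_P$ is a fiber of $a$. The class $M=H-D_0$ is the sum of $2K_X+P_0$ and the effective class $3K_X-D_0$. It is therefore admissible, and by Corollary \ref{same} the degree of $\cD(M)$ over $X$ is $b=P_2(F)=2$. Restricting to a fiber and using Lemma \ref{RR}, we get
$$h^0(M+P)\geq P_5(X)-P_5(F)\geq 17-11=6$$
for general $P$. Now Lemma \ref{fixed}.3) says that $12\leq P_5(F)=11$.
\end{proof}

\begin{prop}\label{K2}
The case $K_{F_0}^2\geq 2$ does not occur.
\end{prop}
\begin{proof}
Lemma \ref{volume} with $j=3$ gives $\vol(X)\geq K_{F_0}^2/s\geq\frac27w$, so $w>2$ by \eqref{numbers}. Thus $w=4$ divides $3K_{F_0}^2+1$, and $K_{F_0}^2\geq 5$. We may now pass to the model given by Lemma \ref{volume} with $j=2$, where $L^\circ=0$. On it $\cT\to X$ is finite, $T=T_0$ is nef, $T|_F\sim 2\sigma^*K_{F_0}$, and
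$$T^3\geq\frac{12K_{F_0}^2}{K_{F_0}^2+1}\geq 10,\qquad r-s=\frac{K_{F_0}^2+3}{4}\geq 2.$$

\medskip\noindent{\bf Step 1.} \emph{There are $P,Q\in\PE$ with $x,y\in T_P\cap T_Q$ such that neither $P-Q$ nor $P+Q-P_0$ is torsion.}

By Lemma \ref{Z}, the automorphism $R\mapsto P_0-R$ of $\PE$ carries $\cT_x-\cT_y$ to $\cD_y-\cD_x$. So at most $s$ of the $r$ points of $\cT_x$ lie outside $\cT_y$, and there are two common points $P\neq Q$. Both are $k$-generic, because $T_P$ and $T_Q$ contain $x$. Hence $T_P$ and $T_Q$ are prime, and they are distinct since $T_P-T_Q\sim P-Q$. Their intersection is a curve defined over $k(P,Q)$ that contains $x$. So $k(P,Q)$ has transcendence degree $2$ over $k$, which proves the claim.

\medskip\noindent{\bf Step 2.} \emph{An irreducible curve $C\subset X$ through $x$ or $y$ has $T\cdot C\geq 2$. If $x\in C$ and $T\cdot C=2$, then $C$ dominates $E$.}

As the points are $k$-generic and $T$ is big, $C$ has geometric genus at least $2$ and $T\cdot C>0$. If $T\cdot C=1$, then $R\mapsto T_R\cap C$ is a rational map $\PE\dashrightarrow C$. It is non-constant because $\cT\to X$ is finite, and this is impossible.

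If $C\subset F$ and $T\cdot C=2$, then $K_{F_0}\cdot\sigma(C)=1$, and $\sigma(C)^2\geq 1$ by adjunction. This contradicts the Hodge index theorem, as $K_{F_0}^2\geq 5$.

\medskip\noindent{\bf Step 3.} \emph{Conclusion.}

The points $x$ and $y$ are generic on $T_P$ over the algebraic closure $k'$ of $k(P)$, so they are smooth points. Let $\nu\colon S_P\to T_P$ be a resolution over $k'$ that is an isomorphism over the smooth locus. Put $N_P=\nu^*(T_{P_0-P}|_{T_P})$, a nef class with $N_P^2=T^3\geq 10$. We have
$$H\sim K_X+T_P+T_{P_0-P}+2L,\qquad H^1(X,K_X+T_{P_0-P})=0,$$
the latter by Kawamata--Viehweg vanishing. Through the inclusion $\nu_*\omega_{S_P}\subset\omega_{T_P}$, every section of $K_{S_P}+N_P$ therefore lifts to a section of $H-2L$. The unique member of $|L|$ avoids $x$ and $y$, so \eqref{pair} shows that $|K_{S_P}+N_P|$ does not separate these points. By Step 2, Lemma \ref{curve} applies to $(S_P,N_P)$ over $k'$. It applies to $(S_Q,N_Q)$ in the same way.

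We obtain a smooth curve $C\subset S_P$ through $x$ and $y$ with $T\cdot C=2$ and
$$T_{P_0-P}|_C\sim x+y.$$
By Step 2 it dominates $E$, so $\PE\to\Pic^0(C)$ has finite kernel.

If $\nu(C)\not\subset T_Q$, then $T_Q$ cuts out on $C$ a divisor of degree $2$ that contains $x$ and $y$. So $T_Q|_C\sim T_{P_0-P}|_C$, and $P+Q-P_0$ is torsion.

If $\nu(C)\subset T_Q$, apply the last assertion of Lemma \ref{curve} to its strict transform in $S_Q$. This gives $T_{P_0-Q}|_C\sim x+y$, and $P-Q$ is torsion.

Both conclusions contradict Step 1.
\end{proof}

Propositions \ref{pencil}, \ref{pg}, \ref{K1} and \ref{K2} show that Setting \ref{setting} cannot arise. Theorem \ref{main} is proved.

\begin{thebibliography}{CCCJ}
\bibitem[At]{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.
\bibitem[BLNP]{BLNP} M. A. Barja, M. Lahoz, J. C. Naranjo, G. Pareschi, \emph{On the bicanonical map of irregular varieties}, J. Algebraic Geom. \textbf{21} (2012); arXiv:0907.4363.
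\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem[CC]{CC} J. A. Chen, M. Chen, \emph{Explicit birational geometry of threefolds of general type, I}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010); arXiv:0810.5041.
\bibitem[CCJ]{CCJ} J. A. Chen, M. Chen, Z. Jiang, \emph{On 6-canonical map of irregular threefolds of general type}, arXiv:1206.2804.
\bibitem[CH1]{CH1} J. A. Chen, C. D. Hacon, \emph{Pluricanonical maps of varieties of maximal Albanese dimension}, Math. Ann. \textbf{320} (2001); arXiv:math/0005187.
\bibitem[CH2]{CH2} J. A. Chen, C. D. Hacon, \emph{Pluricanonical systems on irregular 3-folds of general type}, Math. Z. \textbf{255} (2007).
\bibitem[CCCJ]{CCCJ} J.-J. Chen, J. A. Chen, M. Chen, Z. Jiang, \emph{On quint-canonical birationality of irregular threefolds}, Proc. London Math. Soc., doi:10.1112/plms.12348; arXiv:1904.02053.
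\bibitem[HM]{HM} C. D. Hacon, J. McKernan, \emph{Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. \textbf{166} (2006).
\bibitem[J]{J} Z. Jiang, \emph{Cohomological support loci and pluricanonical systems on irregular varieties}, arXiv:2108.06956.
\bibitem[JLT]{JLT} Z. Jiang, M. Lahoz, S. Tirabassi, \emph{On the Iitaka fibration of varieties of maximal Albanese dimension}, arXiv:1111.6279.
\bibitem[JS]{JS} Z. Jiang, H. Sun, \emph{Cohomological support loci of varieties of Albanese fiber dimension one}, Trans. Amer. Math. Soc. \textbf{367} (2015); arXiv:1109.2448.
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986).
\bibitem[LPS]{LPS} L. Lombardi, M. Popa, C. Schnell, \emph{Pushforwards of pluricanonical bundles under morphisms to abelian varieties}, J. Eur. Math. Soc. \textbf{22} (2020); arXiv:1705.01975.
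\bibitem[Mi]{Mi} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, Adv. Stud. Pure Math. \textbf{10} (1987).
\bibitem[Mu]{Mu} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981).
\bibitem[PP]{PP} G. Pareschi, M. Popa, \emph{Regularity on abelian varieties I}, J. Amer. Math. Soc. \textbf{16} (2003).
\bibitem[Re]{Re} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987).
\bibitem[Rd]{Rd} I. Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. \textbf{127} (1988).
\bibitem[Sa]{Sa} F. Sakai, \emph{Weil divisors on normal surfaces}, Duke Math. J. \textbf{51} (1984).
\bibitem[Su]{Su} H. Sun, \emph{Pluricanonical maps of varieties of Albanese fiber dimension two}, arXiv:1211.6602.
\bibitem[Ta]{Ta} S. Takayama, \emph{Pluricanonical systems on algebraic varieties of general type}, Invent. Math. \textbf{165} (2006).
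\bibitem[Ti]{Ti} S. Tirabassi, \emph{On the tetracanonical map of varieties of general type and maximal Albanese dimension}, Collect. Math. \textbf{63} (2012).
\bibitem[Ts]{Ts} H. Tsuji, \emph{Pluricanonical systems of projective varieties of general type I, II}, Osaka J. Math. \textbf{43} (2006) and \textbf{44} (2007).
\bibitem[Vi]{Vi} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. \textbf{1} (1983).
\end{thebibliography}
\end{document}
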